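# The Haldane liquid of the anisotropic $t$–$J$ chain extends to the isotropic point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any easy-axis anisotropy makes the doped $t$–$J$ chain topological, provided the exchange is weak compared with the hopping. For every ratio $J_z/|J_\perp|>1$ and every density, the chain then has string order, a spin gap, and two states of opposite edge magnetization whose splitting is exponentially small in the length. For $|J_z|\le|J_\perp|$ we prove that this splitting is never below the spin gap, whatever the hopping. At weak exchange the boundary of the Haldane liquid is therefore the isotropic line. The proof uses a monotone percolation representation and assumes no charge gap.

***Introduction.*** In a one-dimensional conductor with a spin gap, the spins may be antiferromagnetically ordered once the holes are disregarded. This hidden order is measured by a string correlator [1,2] and comes with protected spins at the ends [3–5]. Fazzini, Barbiero and Montorsi [6] proposed that polar molecules in an optical lattice [7] realize such a Haldane liquid. Their bosonization analysis places it at $J_z>J_\perp$. Their DMRG data find it at small $J_\perp$, together with a regime of dominant triplet pairing. Related phase diagrams have been obtained by the same methods [8,9].

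The exact evidence for this phase comes from $J_\perp=0$, where the spin pattern is conserved [6,10]. The numerical boundary in [6] is drawn where the gap falls below $2\times10^{-3}t$, so it cannot follow the phase to weak exchange. In that regime the Ogata–Shiba factorization [11] suggests an effective XXZ chain, whose Néel order is proved for all $J_z>|J_\perp|$ [12]. However, the factorization is a first-order perturbative result. It is controlled only when the exchange is small compared with the level spacing of the charge modes, which vanishes in a long chain.

Here we establish the phase at fixed couplings, uniformly in the length, for every anisotropy above the isotropic point. We also exclude it on the other side. We know of no published proof of either statement.

***Model.*** We consider an even number $N$ of fermions on an open chain of $L$ sites, at density $n=N/L<1$ and without double occupancy:

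$$H=\sum_{i=1}^{L-1}\Big[-t\sum_s(c^\dagger_{i,s}c_{i+1,s}+{\rm h.c.})+J_\perp(S^x_iS^x_{i+1}+S^y_iS^y_{i+1})+J_zS^z_iS^z_{i+1}+Vn_in_{i+1}\Big]. \tag{1}$$

We take $t>0$ and $J_\perp\ne0$, and write $\delta=J_z/|J_\perp|$. Reference [6] treats $V=0$.

Let $E(M)$ be the lowest energy at $S^z_{\rm tot}=M$, and let $\psi$ be the ground state at $M=0$. The spin gap is $\Delta_s=E(1)-E(0)$. The edge splitting $\Delta_e$ is the lowest excitation energy at $M=0$ among states whose parity under the global spin flip is opposite to that of $\psi$. The string correlator is

$$O_S(i,j)=4\Big\langle\psi\Big|S^z_i\prod_{l=i}^{j-1}e^{2\pi \mathrm iS^z_l}S^z_j\Big|\psi\Big\rangle .$$

**Theorem 1.** *Fix $\delta>1$ and $0<n_0<1$. There are $\epsilon,c,C>0$, depending only on $\delta$ and $n_0$, such that the following hold whenever $J_z,|V|\le\epsilon t$, $n\ge n_0$ and $N\ge C$.*

1. *$L^{-2}\sum_{i<j}O_S(i,j)\ge c$.*
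2. *$\Delta_s\ge c|J_\perp|$.*
3. *$\Delta_e\le C|J_\perp|e^{-cL}$. Moreover, two orthonormal states $\psi_\pm$ with mean energy within this bound of $E(0)$ satisfy $\pm\langle S^z_L\rangle_\pm\ge c$ and $\mp\langle S^z_1\rangle_\pm\ge c$.*

**Theorem 2.** *If $|J_z|\le|J_\perp|$, then $\Delta_e\ge\Delta_s$ for all $t$, $V$, $N$ and $L$.*

Thus properties 2 and 3 cannot hold together in a long chain when $|\delta|\le1$. Below we set $|J_\perp|=1$, and the constants $c,C$ may change from line to line.

***Graphical representation.*** Hopping preserves the order of the particles. A state is therefore specified by positions $x_1<\dots<x_N$ and $N$ spins, with no fermionic signs. Let $g_j$ count the holes between particles $j$ and $j+1$, with $g_0$ and $g_N$ counting those at the ends. Let $m_j$ project on $g_j=0$.

Rotating alternate spins gives Pauli matrices $X_k,Y_k,Z_k$, with $Z_k=(-1)^k2S^z_{x_k}$, such that

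$$H=T+\sum_{j=1}^{N-1}m_jw_j,\qquad w_j=V-\tfrac14(\delta Z_jZ_{j+1}+X_jX_{j+1}-Y_jY_{j+1}). \tag{2}$$

Here $T$ is the hopping of spinless fermions. The off-diagonal entries of $H$ are nonpositive. By Perron–Frobenius, each magnetization sector has a unique ground state, which is positive. In particular $\psi$ is even under the spin flip $F=\prod_kX_k$.

As in the Ashkin–Teller form of the XXZ chain [13], we place variables $\sigma_j=\pm1$ on *columns* $j=0,\dots,N$, with $\sigma_0=1$ and $Z_k=\sigma_{k-1}\sigma_k$. At $M=0$ we also have $\sigma_N=1$. The operator $A_j=(1+Z_jZ_{j+1})/2$ projects on $\sigma_{j-1}=\sigma_{j+1}$, while $B_j=(1+X_jX_{j+1})/2$ resamples $\sigma_j$. In these terms

$$w_j=V+\tfrac\delta4-A_jB_j-\tfrac{\delta-1}2A_j .$$

Let $\Phi$ be a positive function of the positions times the uniform superposition of all configurations with $\sigma_j=1$ on even columns. Its spin part is a product of dimers with $M=0$.

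For $\delta>1$, the Dyson expansion of $\langle\Phi|e^{-2\beta H}|\Phi\rangle$ has positive weights. It defines a probability law for a charge history together with two kinds of points on the columns: *exchange points*, from $A_jB_j$, and *Ising points*, from $A_j$. The points define graphs whose vertical lines are the even columns:

| Graph | A line is cut by | Adjacent lines are bridged by |
|---|---|---|
| $G^e$ | exchange points on it | any point on the column between them |
| $D^e$ | any point on it | exchange points on the column between them |

The graphs $G^o$ and $D^o$ are defined in the same way on odd columns. The planar dual of $G^o$ is $D^e$, and that of $G^e$ is $D^o$.

The variables $\sigma$ are constant on clusters of $G^e$ and $G^o$. The boundary is wired into one cluster of $G^e$, on which $\sigma=1$. All other clusters carry independent random signs. Hence, given the charge history, the points have weight

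$$2^{\#G^e+\#G^o} \tag{3}$$

relative to Poisson processes of rates $m_j(\tau)/2$ for exchange points and $(\delta-1)m_j(\tau)/2$ for Ising points. The symbol $\#$ counts clusters. This is a continuous-time version of the Ashkin–Teller random-cluster model [14]. Related representations of undoped chains appear in [12,15].

We let $\beta\to\infty$ at fixed $L$, which projects on $\psi$. Both $G^e$ and $G^o$ then cross the chain at infinitely many times, so the ends of the time axis play no role.

Call a configuration *larger* if it has more points on odd columns and fewer on even ones. Then $G^e,D^e$ are increasing and $G^o,D^o$ are decreasing. A new cut doubles (3) if it disconnects a cluster, and a new bridge halves (3) if it joins two. So adding a point multiplies the weight by a factor between $1/2$ and $2$. This factor increases with the configuration for points on odd columns and decreases for points on even columns.

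The standard birth–death coupling [16] now gives the FKG inequality and monotonicity in the boundary condition, *for every fixed charge history*. In a box whose sides are even columns, the *maximal* boundary condition wires $G^e$ and leaves $G^o$ free.

A *$D$-path* will mean a path of $D^e$ or $D^o$ that does not run along column $0$ or $N$. Our central estimate is the following.

**Proposition.** *Under the hypotheses of Theorem 1, a given unit time interval on a column meets a $D$-path of diameter at least $r$ with probability at most $Ce^{-cr}$.*

***Topological features.*** We first deduce Theorem 1 from the Proposition. We also use the bound $\langle m_0\rangle,\langle m_N\rangle\ge c$, proved in Lemma 1 below. For $\zeta\in\{1,m_0,m_N\}$, all $k,l$, and $0\le\tau\le e^{cN}$, we claim that

$$\langle\psi|\zeta Z_l\,e^{-\tau(H-E(0))}Z_k|\psi\rangle\ge c. \tag{4}$$

The two insertions involve two even and two odd variables $\sigma$. The left side of (4) is the expectation of $\zeta$ on the event that the even pair is connected in $G^e$ and the odd pair in $G^o$. By duality, this event can fail in only two ways:

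- A $D$-path encloses one of these variables, either alone or together with a piece of one side of the chain.
- A $D^e$-path runs from side to side and separates the odd pair.

Let $\mathcal A$ be the event that there is no path of the second kind, and none of the first kind with diameter at least $r$. The Proposition gives

$$\mathbb P(\mathcal A^c)\le C\sum_{d\ge r}d^2e^{-cd}+C(N+\tau)e^{-cN}.$$

Fix $r$ so that this is below $\langle\zeta\rangle/4$, taking the exponent in the range of $\tau$ small enough. Any remaining enclosing path needs an exchange point in the region $\mathcal W$ within distance $r+2$ of the two insertions.

Turning exchange points into Ising points only removes bridges of $D^e$ and $D^o$, so it preserves $\mathcal A$. Given everything else, each point is an Ising point with probability at least $q=(\delta-1)/(\delta+1)$. Hence the left side of (4) is at least $\mathbb E[\zeta 1_{\mathcal A}q^{\mathcal N}]$, where $\mathcal N$ counts the points in $\mathcal W$. Since $\mathbb E\mathcal N\le Cr^2$, Markov's inequality gives (4).

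*String order.* The string in $O_S$ cancels the staggering in $Z_k$. Therefore $\sum_{i<j}O_S(i,j)=\sum_{k<l}\langle Z_kZ_l\rangle$, and (4) proves part 1.

*Spin gap.* Inserting $X_N$ at times $0$ and $\tau$ sets $\sigma_N=-1$ between these times. A configuration keeps its weight if this segment of column $N$ is disconnected in $G^e$ from the rest of the boundary. Otherwise its weight becomes zero. Disconnection requires a $D^o$-path from $(N-1,0)$ to $(N-1,\tau)$, so

$$\langle\psi|X_Ne^{-\tau(H-E(0))}X_N|\psi\rangle\le Ce^{-c\tau}.$$

The vector $X_N\psi$ is nonnegative and overlaps the positive ground state at $M=1$. Letting $\tau\to\infty$ proves part 2.

*Edge states.* Take $\tau=e^{cN}$ and normalize $e^{-\tau(H-E(0))}Z_1\psi$ to obtain a state $\psi_o$, which is odd under $F$. By (4), the norm before normalization lies between $c$ and $1$. Since $xe^{-2\tau x}\le1/\tau$ for $x\ge0$, the mean excitation energy of $\psi_o$ is at most $C/\tau$.

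On the end sites, $S^z_1=-m_0Z_1/2$ and $S^z_L=m_NZ_N/2$. So (4) gives part 3 with $\psi_\pm=(\psi\pm\psi_o)/\sqrt2$. ∎

*Proof of Theorem 2.* By continuity we may assume $|\delta|<1$. Use the basis in which every $Y_k$ is diagonal and $X_k$ is the usual real spin flip. The off-diagonal entries of $w_j$ are then $-(1\pm\delta)/4<0$. Each sector of fixed $\prod_kY_k$ thus has a unique, strictly positive ground state.

Each dimer of $\Phi$ has $XX=ZZ=1$, so $\Phi$ is nonnegative in this basis, up to a phase. The same holds for $X_1\Phi$, which lies in the opposite sector and has only components with $M=\pm1$. The ground state of that sector overlaps $X_1\Phi$, so its energy is at least $E(1)$.

The product $\prod X_k\prod Y_k\prod Z_k$ is a constant, and $\prod Z_k=1$ at $M=0$. Hence that sector contains every state with $M=0$ and $F=-1$. This gives $\Delta_e\ge\Delta_s$. ∎

***Charge analysis.*** To prove the Proposition, we first show that the moving holes give the spins nearly uniform couplings after a short time average. Let $H'=T+W$ be obtained from (2) by adding arbitrary real constants to the $w_j$, subject to $\|w_j\|\le\kappa t$. In this section, $\langle\cdot\rangle$ refers to its ground state $\psi'$ at $M=0$, of energy $E'$.

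**Lemma 1.** *There is $m_*>0$, depending only on $n_0$, with the following property. For every $\eta>0$ there is $R$ such that, for small enough $\kappa$ and large enough $N$,*

$$\langle m_j\rangle\ge2m_*\quad(0\le j\le N),\qquad|\langle m_j-m_{j-1}\rangle|\le\eta/2\quad(R\le j\le N-R).$$

*Proof.* Let $\phi_j$ lower $g_j$ by one, so that $\phi_j\phi_j^\dagger=1$ and $\phi_j^\dagger\phi_j=1-m_j$. The operator $u_k=\phi^\dagger_{k-1}\phi_k$ moves particle $k$ to the right. We have

$$T=-t\sum_k(u_k+u_k^\dagger),\qquad[u_k^\dagger,u_l]=1_{k=l}\,(m_{k-1}-m_k). \tag{5}$$

*Uniformity.* We use a Goldstone-type bound in the spirit of [17]. For a real profile $f$ vanishing near the ends, put $\iota_k=\mathrm i(u_k-u_k^\dagger)$, $I_f=\sum_kf_k\iota_k$ and $x_f=\sum_kf_kx_k$. The positions commute with $W$, so

$$I_f=\frac{\mathrm i}{t}[H',x_f],\qquad\langle x_f(H'-E')x_f\rangle\le t\|f\|_2^2 .$$

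The matrix $C_{kl}=\langle[\iota_k,[H',\iota_l]]\rangle$ has finite range and entries $O(t)$. It is symmetric, by the Jacobi identity and stationarity of $\psi'$. By (5), $[T,\sum_l\iota_l]=-2\mathrm it(m_0-m_N)$, so its interior row sums are $O(\kappa t)$. Writing $2f_kf_l=f_k^2+f_l^2-(f_k-f_l)^2$, we obtain

$$\langle I_f(H'-E')I_f\rangle=\tfrac12\sum_{k,l}f_kf_lC_{kl}\le Ct\big(\|\nabla f\|_2^2+\kappa\|f\|_2^2\big).$$

Cauchy–Schwarz for the nonnegative form $H'-E'$ then gives

$$|\langle I_fI_{f'}\rangle|\le C\|f\|_2\big(\|\nabla f'\|_2+\sqrt\kappa\,\|f'\|_2\big).$$

For $a=1,\dots,K$, let $f^a$ equal one within distance $4^a$ of $j$ and fall linearly to zero at distance $2\cdot4^a$. Take $R=3\cdot4^K$ and $\kappa\le16^{-K}$. Then $|\langle I_{f^a}I_{f^b}\rangle|\le C2^{-|a-b|}$. The average $f=K^{-1}\sum_af^a$ therefore satisfies $\|I_f\psi'\|^2\le C/K$.

Since $f=1$ near $j$, Eq. (5) gives

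$$m_{j-1}-m_j=-\frac1{2t}[T,u_j]+\frac{\mathrm i}2[I_f,u_j].$$

By stationarity, $\langle[T,u_j]\rangle=-\langle[W,u_j]\rangle=O(\kappa t)$. Hence $|\langle m_j-m_{j-1}\rangle|\le C(\kappa+K^{-1/2})$, and we choose $K$ large.

*Lower bound.* Take $1\le l\le N-2$ with $|l-j|\ge4$, and put $\Gamma=\phi_l^\dagger+\phi_{l+1}^\dagger$. The operator $O=\phi_j\Gamma$ transfers a hole, and the variational principle gives $\langle O^\dagger[H',O]\rangle\ge0$. The contribution of $W$ is $O(\kappa t)$. That of $T$ follows from

$$O^\dagger[T,O]=t\,\Gamma^\dagger\Gamma\,\phi_j^\dagger(\phi_{j-1}+\phi_{j+1})m_j+(1-m_j)\Gamma^\dagger[T,\Gamma],$$

where terms beyond the ends are omitted.

The first term has expectation at most $8t\langle m_j\rangle^{1/2}$. Also $[T,\phi_l^\dagger]=-tm_l(\phi^\dagger_{l-1}+\phi^\dagger_{l+1})$, so $-\Gamma^\dagger[T,\Gamma]/t$ equals $m_l$ plus operators with nonnegative entries. Positivity of $\psi'$ yields

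$$\langle m_l\rangle\le9\langle m_j\rangle^{1/2}+C\kappa. \tag{6}$$

Finally, $\langle T\rangle$ lies within $2\kappa tN$ of the Fermi-sea energy. The density of particle–hole excitations thus tends to zero as $\kappa\to0$ and $N\to\infty$. Normal ordering with respect to the Fermi sea gives

$$L^{-1}\sum_{l=1}^{N-1}\langle m_l\rangle=L^{-1}\sum_i\langle n_in_{i+1}\rangle=n^2-\pi^{-2}\sin^2(\pi n)+o(1).$$

This is bounded away from zero for $n\ge n_0$. So some admissible $l$ has $\langle m_l\rangle\ge c$, and (6) completes the proof. ∎

Lemma 1 holds for *every* weak perturbation, and this turns it into a large-deviation bound. Divide time into intervals of length $\eta\le m_*$. A pair consisting of a column $1\le j\le N-1$ and an interval is a *defect* if one of

$$m_*-m_j,\qquad\pm(m_j-m_{j-1})-\eta$$

has positive integral over the interval. The last two are tested only for $R\le j\le N-R$.

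Given $s$ distinct pairs, choose one of these observables for each. Let $Q(\tau)$ be the sum of the $s(\tau)$ observables active at time $\tau$. Up to a constant, $H-\sqrt t\,Q(\tau)$ is of the form $H'$, with $\kappa\to0$ as $\epsilon\to0$. Its ground energy is

$$\langle H\rangle-\sqrt t\,\langle Q(\tau)\rangle\ge E(0)+\sqrt t\,\eta s(\tau)/2 .$$

Bounding the time-ordered exponential by operator norms gives $\mathbb E\exp(\sqrt t\int Q\,d\tau)\le e^{-\sqrt t\,\eta^2s/2}$. Summing over the choices of observables,

$$\mathbb P(\text{all }s\text{ pairs are defects})\le\big(3e^{-\sqrt t\,\eta^2/2}\big)^s. \tag{7}$$

***Percolation analysis.*** We next study the uniform chain, $m_j\equiv1$. For even $a$, let $\nu_a$ be its law in the strip $[0,a]\times\mathbb R$, with maximal boundary condition. We use two published results.

**(A)** Sklyanin [18]. Consider the six-vertex model with weights $(1,1,\gamma)$ and $\gamma^2=2+2\delta$. Join its rows in pairs by U-turns of weight one at both ends. The resulting double-row transfer matrix commutes with the open XXZ Hamiltonian $\sum_jw_j$, which has no boundary fields.

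**(B)** Aoun, Dober and Glazman [19, Proposition 1.1 and Sec. 2.1], building on [20]. Let $\gamma>2$. Give pairs $D\subset G$ of bond configurations in a square-lattice domain, both wired on the boundary, the weight
$$2^{\#D+\#G}\,2^{|D|}(\gamma-2)^{|G\setminus D|}.$$
These laws decrease as the domain grows. In a box of radius $r$, the center is joined to the boundary in $D$ with probability at most $e^{-cr}$. In the notation of [19], this is the self-dual line with $\coth2J=\gamma$.

**Lemma 2.** *For $\delta>1$ and even $j$, the point $(j,0)$ is joined to the sides in $D^e$ with $\nu_a$-probability at most $Ce^{-c_0\min(j,a-j)}$, for some $c_0>0$.*

*Proof.* Let $\psi_a$ be the XXZ ground state. The operator $X_1\cdots X_j$ flips the odd variables $\sigma$ to the left of $j$. Inserted at time zero, it gives weight zero if a circuit of $G^o$ surrounds $(j,0)$, and otherwise leaves the weight unchanged. By duality, the probability in question equals $\langle\psi_a|X_1\cdots X_j|\psi_a\rangle$.

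The transfer matrix in (A) is symmetric and nonnegative. At $M=0$ it is irreducible, with positive diagonal. By commutation, the positive vector $\psi_a$ is its Perron vector. So the same expectation can be computed in a long six-vertex strip closed by dimer states.

Encode the six-vertex height modulo four by signs $\sigma$ on even and odd faces. The U-turns and dimers fix $\sigma=1$ on even boundary faces and leave odd faces free. At a vertex, let $\chi_e$ and $\chi_o$ indicate agreement of the two even and the two odd faces. The vertex weight is

$$\chi_e+\chi_o+(\gamma-2)\chi_e\chi_o .$$

Expand the product of these weights. Let $G$ contain the even edges where the first or third term is chosen, and $D$ those where the first is chosen. Summing over signs gives $2^{\#G+\#D^*}(\gamma-2)^{|G\setminus D|}$, where $D^*$ is the dual of $D$. Euler's relation, $\#D^*=\#D+|D|+{\rm const}$, turns this into the law in (B).

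As before, the insertion vanishes exactly when a circuit of $D^*$ surrounds face $j$. Its expectation is therefore the probability that this face is joined to the boundary in $D$. Since $\delta>1$ means $\gamma>2$, (B) applies. ∎

Now tile space-time by *cells* of even width $\ell$ and height $\lambda=\lceil e^{c_0\ell/2}\rceil$. The *box* of a cell is the $5\times5$ array centered on it. A cell is *crossed* if a $D$-path joins it to the boundary of the central $3\times3$ array. A *bulk* cell is one whose box lies in $R\le j\le N-R$.

**Lemma 3.** *For every $p>0$, one can choose $\ell$ and then $\eta$ so that the following holds. A bulk cell whose box contains no defect is crossed with probability at most $p$, given the charge history and all points outside the box.*

*Proof.* We treat $D^e$, for which the maximal boundary condition is the worst. A shift by one column treats $D^o$. In steps (a)–(c), the rates are uniform and the five rows have arbitrary heights in $[m_*\lambda,\lambda]$.

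*(a) Vertical crossings.* Under $\nu_a$, suppose that no even point $(j,0)$ with $0<j<a$ is joined to the sides in $D^e$. Then $(1,0)$ and $(a-1,0)$ are connected in $G^o$. By FKG and Lemma 2, this event has probability at least $2c_1>0$, uniformly in $a$. Here each factor in the FKG product is bounded away from zero, because a point has positive probability of lying in a cluster without bridges.

For a suitable height $h(a)$, the connection therefore occurs inside an $a\times h(a)$ rectangle with probability at least $c_1$, whatever lies outside. Chain such rectangles with horizontal shifts $a-2$, and use FKG. For a fixed large $a$, any band of height $h(a)$ contains a $G^o$ crossing of the three central columns of cells with conditional probability at least

$$c_1^{5\ell/(a-2)}\ge e^{-c_0\ell/4}.$$

Each row contains at least $c\lambda$ such bands. Hence the probability of a vertical $D^e$ crossing of a row, within those three columns, tends to zero as $\ell\to\infty$.

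*(b) Horizontal crossings.* Let $\mathcal E$ be the event that $D^e$ joins the central cell to a lateral side of the $3\times3$ array, within that array. A unit interval on an even column is uncut with probability at least $c$, and this event is increasing. By FKG and monotonicity, Lemma 2 thus extends from points to unit intervals. A union bound gives

$$\nu_{5\ell}(\mathcal E)\le C\ell\lambda e^{-c_0\ell}. \tag{8}$$

*(c) Top and bottom boundaries.* Let $\mu$ be the maximal law in the box. We compare it with $\nu_{5\ell}$ at subexponential cost, adapting an idea of [19,21].

Maximal laws in growing boxes decrease to a limit $\nu$. By Lemma 2 and the crossings in (a), $D^e$ has no infinite cluster under $\nu$. The same holds for $D^o$, because $\nu$ dominates its own shift by one column.

Couple $\mu$ and $\nu_{5\ell}$ monotonically, and cut both at the top and bottom of the three middle rows. The outside configurations partition the endpoints of the even lines according to $G^e$, and those of the odd lines according to $G^o$. Under $\mu$, the even partition is coarser and the odd partition is finer.

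Let $d$ be the total number of mergers by which these partitions differ. By (3), the conditional laws in the middle rows have density ratio at most $2^d$. So for every $\alpha>0$,

$$\mu(\mathcal E)\le\mathbb P(d>\alpha\ell)+2^{\alpha\ell}\nu_{5\ell}(\mathcal E). \tag{9}$$

We claim that $\mathbb Ed=o(\ell)$. The number $d$ is at most the number of classes of the finer partitions that are not classes of the coarser ones. Fix $r$, and let $z$ be the leftmost point of such a class, at distance more than $2r$ from the sides. One of two things must happen:

- The two configurations differ within distance $r+2$ of $z$. They are ordered and have the same local limit $\nu$. So the probability of this, averaged over $z$, tends to zero as $\ell\to\infty$.
- The cluster of $z$ reaches distance $r$. Its outer boundary then contains a $D$-path starting next to $z$ and reaching distance $r-1$. The limiting probability of this tends to zero as $r\to\infty$.

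Only $O(r)$ endpoints lie near the sides, so the claim follows. For small $\alpha$, Eqs. (8) and (9) give $\mu(\mathcal E)\to0$. We now fix a large $\ell$.

*(d) Moving holes.* On column $j$, use the clock $\int^\tau m_j\,d\tau'$, started at the bottom of the box. In this clock the reference Poisson rates are uniform. Without defects, the clocks of all columns agree within $C_\ell\eta$, and each row has effective height in $[m_*\lambda,\lambda]$.

Except with Poisson probability $O(\eta)$, changing clocks preserves the time order of all points and row boundaries. That order determines both the weight (3) and the crossing event. The weights lie between $1$ and $C_\ell2^{\text{number of points}}$, so they are uniformly integrable. The crossing probability therefore approaches its uniform value as $\eta\to0$. ∎

*Proof of the Proposition.* We use the usual Peierls count twice. A path spanning $r$ cells visits a connected set of $r$ crossed cells, once $r$ is large enough. There are at most $C^r$ such sets through a given cell, and each contains a fixed fraction of cells with disjoint boxes.

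Choose $p$ small in Lemma 3. In a region without defects, a path in bulk cells then spans $r$ cells from a given one with conditional probability at most $Ce^{-3r}$. This choice fixes $\ell$, $\eta$ and $R$.

It remains to include the two *end layers* of non-bulk cells. Group the cells into blocks of $b\times b$ cells, widening the last column of blocks if necessary. Define boxes and crossings for blocks as for cells. We claim that a block whose box has no defect is crossed with conditional probability tending to zero as $b\to\infty$.

Put $r=\lceil\log b\rceil$. A bulk path spanning $r$ cells occurs near the block with probability at most $Cb^2e^{-3r}$, which tends to zero. In the absence of such a path, a crossing must stay within $r+1$ cells of an end layer and traverse $b$ rows vertically.

Consider a band of five rows, and one of the graphs $D^e$, $D^o$. Such a traversal is impossible if both of the following occur in the middle row:

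- None of the first $r+2$ bulk cells is crossed by that graph.
- In the end layer, each line of that graph (other than columns $0$ and $N$) carries a point, and the columns between these lines and the side carry none.

These events are all decreasing for $D^e$ and all increasing for $D^o$. The second has conditional probability at least some $c_R>0$, because each $m_j$ has time average at least $m_*$. By FKG, they hold together with conditional probability at least

$$c_R(1-p)^{r+2}\ge c\,b^{-1/2}.$$

There are of order $b$ disjoint bands, so the traversal has probability at most $Ce^{-c\sqrt b}$. This proves the claim.

Fix $b$ so that the conditional crossing probability is at most a small number $p'$. By (7), any $s$ blocks with disjoint boxes are all crossed with probability at most

$$\big(p'+C_b\,e^{-\sqrt t\,\eta^2/2}\big)^s .$$

We choose $\epsilon$ last. Since $t\ge\delta/\epsilon$, the second term can be made smaller than $p'$. The Peierls count for blocks now gives the Proposition, and hence Theorem 1. ∎

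***Conclusions.*** At weak exchange, string order, a spin gap and degenerate magnetized edges are present for every $J_z/|J_\perp|>1$ and every density. For $|J_z|\le|J_\perp|$, degenerate edges below a spin gap are impossible at any coupling. The boundary of the Haldane liquid is thus tangent to the isotropic line at the origin of the phase diagram. This proves the bosonization threshold of [6] in the weak-exchange limit, including anisotropies for which the gap lies below the numerical resolution.

The result concerns nearest-neighbor couplings, and we have not computed $\epsilon$. It establishes the topological order of the phase. It does not determine $K_c$, and the dominance of triplet pairing at strong exchange with $J_\perp\ne0$ is not proved here.

**References**

[1] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).
[2] H. V. Kruis, I. P. McCulloch, Z. Nussinov and J. Zaanen, Phys. Rev. B **70**, 075109 (2004).
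[3] J. P. Kestner, B. Wang, J. D. Sau and S. Das Sarma, Phys. Rev. B **83**, 174409 (2011).
[4] A. Keselman and E. Berg, Phys. Rev. B **91**, 235309 (2015).
[5] R. Thorngren, A. Vishwanath and R. Verresen, Phys. Rev. B **104**, 075132 (2021).
[6] S. Fazzini, L. Barbiero and A. Montorsi, Phys. Rev. Lett. **122**, 106402 (2019); arXiv:1809.05007.
[7] A. V. Gorshkov *et al.*, Phys. Rev. Lett. **107**, 115301 (2011).
[8] *Bosonization and phase diagram of the one-dimensional t-J model*, arXiv:cond-mat/0205444.
[9] L. Bellinato Giacomelli *et al.*, arXiv:2509.03387.
[10] C. D. Batista and G. Ortiz, Phys. Rev. Lett. **85**, 4755 (2000).
[11] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
[12] M. Aizenman, H. Duminil-Copin and S. Warzel, Ann. Henri Poincaré **21**, 2737 (2020).
[13] M. Kohmoto, M. den Nijs and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).
[14] L. Chayes and J. Machta, Physica A **239**, 542 (1997); C.-E. Pfister and Y. Velenik, J. Stat. Phys. **88**, 1295 (1997).
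[15] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); K. Ryan, arXiv:2608.21306.
[16] H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).
[17] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
[18] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).
[19] Y. Aoun, M. Dober and A. Glazman, Commun. Math. Phys. **405**, 37 (2024); arXiv:2301.10609.
[20] A. Glazman and R. Peled, Electron. J. Probab. **28** (2023).
[21] M. Campanino, D. Ioffe and Y. Velenik, Ann. Probab. **36**, 1287 (2008), Appendix.
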